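# Distinguishing Siegel modular forms by averaging over the commutator subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Weiss proved that two genus 2 Siegel eigenforms that are not lifts are twists of each other as soon as their Hecke eigenvalues satisfy a non-trivial polynomial relation on a set of primes of positive upper density. We give a short proof of the full theorem. It does not determine the joint monodromy group or its components, and it uses only the classical Chebotarev theorem. The same argument treats the eigenvalues of $T(p^m)$ for every $m$.

## 1. Introduction

### The theorem

Let $\pi$ be a unitary cuspidal automorphic representation of $\mathrm{GSp}_4(\mathbf A_{\mathbf Q})$ with central character $\epsilon$. Assume that $\pi_\infty$ is a holomorphic discrete series or limit of discrete series of weight $(k_1,k_2)$, with $k_1\ge k_2\ge2$. Assume also that the transfer $\Pi$ of $\pi$ to $\mathrm{GL}_4$ exists, is cuspidal, and is neither an automorphic induction nor a symmetric cube lift.

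At an unramified prime $p$, put $s_p=\epsilon(p)p^{k_1+k_2-3}$ and write the spinor Hecke polynomial as
$$t^4-a_pt^3+s_p(b_p+1)t^2-a_ps_pt+s_p^2. \tag{1}$$
Here $a_p$ is the eigenvalue of $T(p)$, and $b_p$ is the $p$-th coefficient of the standard $L$-function.

Let $\pi'$ be a second such representation, with its data marked by primes. Let $\kappa,\kappa'$ be the smallest positive integers such that $s_p^\kappa=(s_p')^{\kappa'}$ at all primes where $\pi$ and $\pi'$ are unramified.

**Theorem 1** (Kumar–Weiss [KW, Theorem 1.3]). *Let $P\in\overline{\mathbf Q}[s^{\pm1},(s')^{\pm1},a,b,a',b']$ be non-zero and coprime to $s^\kappa-(s')^{\kappa'}$. Suppose that*
$$P(s_p,s_p',a_p,b_p,a_p',b_p')=0$$
*for a set of primes of positive upper density. Then $(k_1,k_2)=(k_1',k_2')$, and $\Pi\simeq\Pi'\otimes\chi$ for a Dirichlet character $\chi$. If $\pi,\pi'$ come from paramodular newforms $f,f'$, then $f$ is a scalar multiple of a quadratic twist of $f'$.*

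Every non-zero $P\in\overline{\mathbf Q}[a,a']$ satisfies the coprimality condition, so this includes [KW, Theorem 1.1].

### Previous work

Rajan [Ra] treated the relation $a_p=a_p'$ on a set of positive upper density for elliptic modular forms. Schmidt [Sc] proved strong multiplicity one for paramodular forms. This was refined by Kumar–Meher–Shankhadhar [KMS] in level one and by Wang–Wei–Yan–Yi [WWYY].

To my knowledge, the only proof of Theorem 1 is the one in [KW]. It starts from Weiss's theorem [W] on the Galois representation of a single form, and has five steps.

1. Introduce the group $\mathcal G_{\kappa,\kappa'}\subset\mathrm{GSp}_4\times\mathrm{GSp}_4$ cut out by the relation between the similitudes. Find its connected components, using a Picard group computation to prove that $\mathcal O(\mathrm{GSp}_4\times\mathrm{GSp}_4)$ is factorial.
2. Show that the Galois image meets every component.
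3. Apply Goursat's lemma to the identity component of the joint monodromy group, and deduce that this monodromy group is $\mathcal G_{\kappa,\kappa'}$ unless the forms are twists.
4. Show that $P$ vanishes identically on no component.
5. Invoke Rajan's algebraic Chebotarev theorem [Ra, Theorem 3].

### What is new

We use the same input about a single form, but we move only along the commutator subgroup $D$ of the Galois group. Multiplying by $D$ does not change the similitudes. They therefore become parameters, and the only group in which we need a Zariski closure is the connected group $\mathrm{Sp}_4\times\mathrm{Sp}_4$. This has the following effects.

- Steps 1 and 2 disappear. Neither $\mathcal G_{\kappa,\kappa'}$, nor any component group, nor the minimality of $\kappa,\kappa'$ is used.
- Step 3 becomes a few lines on Lie algebras, and Schur's lemma gives the twist directly on the whole Galois group (Lemma 2).
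- Steps 4 and 5, including Rajan's theorem itself, are replaced by a double count proved in full below (Lemma 3). The set where the relation holds has arbitrarily many translates with bounded overlap, so it has measure zero.

The count allows the polynomial to vary with $p$. As a result we also obtain the analogue of Theorem 1 for the eigenvalues of $T(p^m)$ (Corollary 4). This analogue is predicted, but not proved, at the end of [KW, §2.6].

The tools are classical. The first paragraph of the proof of Lemma 2 is the Goursat–Kolchin–Ribet argument (see [Ka, §1.8]), and the comparison of Hodge–Tate weights is as in [KW]. The use of Haar measure to prove density zero goes back to Serre [Se]. Khare–Larsen–Ramakrishna [KLR, Proposition 2.3] use translates for this purpose, within a Noetherian induction over subvarieties of the monodromy group.

## 2. Quoted results

For a prime $\ell$, put $K=\overline{\mathbf Q}_\ell$ and fix an embedding $\overline{\mathbf Q}\subset K$. We identify algebraic groups with their $K$-points. We define $\mathrm{GSp}_4$ by an antidiagonal symplectic form and write $\nu$ for its similitude character.

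**(A) The Galois representation of one form.** For all $\ell$ in a set of Dirichlet density one, there is a continuous representation $\rho:\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)\to\mathrm{GSp}_4(K)$ with the following properties.

- **(A1)** If $p\ne\ell$ and $\pi_p$ is unramified, then $\rho$ is unramified at $p$, and $\rho(\mathrm{Frob}_p)$ has similitude $s_p$ and characteristic polynomial (1).
- **(A2)** At $\ell$, the representation $\rho$ is Hodge–Tate with weights $0\le k_2-2<k_1-1\le k_1+k_2-3$.
- **(A3)** The commutator subgroup of the image of $\rho$ is Zariski dense in $\mathrm{Sp}_4$.

For (A1) and (A2), which rest on work of Taylor, Laumon, Weissauer, Mok, Jorza and Weiss, see [W, Theorems 1.1, 3.1, 3.3]. Property (A3) restates Weiss's theorem that the projective image is Zariski dense in $\mathrm{PGSp}_4$ ([W, Theorem 1.1 and §5]; see also [KKW, §3.1]). Kumar and Weiss quote instead the mod $\ell$ version [W, Theorem 1.2], from which we derive (A3) in §4.3.

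**(B) The classical Chebotarev theorem.** Let $G$ be the Galois group of an extension of $\mathbf Q$ unramified outside a finite set, with Haar probability measure $\mu$. The Frobenius elements are dense in $G$. If $X\subset G$ is closed and conjugation invariant and $\mu(X)=0$, then $\{p:\mathrm{Frob}_p\in X\}$ has natural density zero, and hence Dirichlet density zero.

For the last statement, apply Chebotarev to the finite quotients $G/U$ and note that $\inf_U\mu(XU)=\mu(X)$.

**(C) Strong multiplicity one.** Two cuspidal automorphic representations of $\mathrm{GL}_4(\mathbf A_{\mathbf Q})$ with the same Satake parameters at all but finitely many primes are isomorphic [JS]. Two paramodular newforms of general type with the same Hecke eigenvalues at all but finitely many primes are proportional [Sc, Theorem 2.6].

As in [KW], the twist $f'\otimes\chi$ by a quadratic character means the paramodular newform attached to $\pi'\otimes(\chi\circ\nu)$.

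## 3. The proof

Fix one prime $\ell$ for which (A) holds for both $\pi$ and $\pi'$. Let $\rho,\rho'$ be the two representations, acting on $V=K^4$ and $V'=K^4$. They factor through the Galois group $G$ of an extension unramified outside a finite set. Put
$$R=(\rho,\rho'),\qquad D=[G,G],\qquad H=\mathrm{Sp}_4\times\mathrm{Sp}_4 .$$
Then $R(D)\subset H$. There is one lemma for each answer to the question of whether $R(D)$ is Zariski dense in $H$.

**Lemma 2.** *If $R(D)$ is not Zariski dense in $H$, then all the conclusions of Theorem 1 hold.*

*Proof.* Let $\mathfrak h\subset\mathfrak{sp}_4\oplus\mathfrak{sp}_4$ be the Lie algebra of the Zariski closure of $R(D)$. It is a proper subalgebra because $H$ is connected, and it surjects onto both factors by (A3). The kernel of either projection is thus an ideal in the other factor, and this ideal is proper because $\mathfrak h$ is. As $\mathfrak{sp}_4$ is simple, both projections are isomorphisms.

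So $V$ and $V'$ are irreducible four-dimensional modules for $\mathfrak h\simeq\mathfrak{sp}_4$. There is only one such module up to isomorphism. By Schur's lemma, $\mathrm{Hom}_{\mathfrak h}(V',V)$ is a line, spanned by an isomorphism $\tau$. Since $D$ is normal in $G$, the group $R(G)$ normalises $\mathfrak h$. Hence $G$ preserves this line in $\mathrm{Hom}(V',V)$ and acts on it by a continuous character $\chi$. That is,
$$\rho(g)=\chi(g)\,\tau\rho'(g)\tau^{-1}\qquad(g\in G). \tag{2}$$

As a subrepresentation of $\mathrm{Hom}(V',V)$, the character $\chi$ is Hodge–Tate. So the weights of $\rho$ are a translate of those of $\rho'$. Both lists in (A2) begin with $0$, so they are equal, and $(k_1,k_2)=(k_1',k_2')$.

By Schur's lemma again, the $\mathfrak h$-invariant bilinear form on $V'$ is unique up to a scalar, so $\tau\in\mathrm{GSp}_4$. Taking similitudes in (2) gives $\chi^2=\epsilon/\epsilon'$. Thus $\chi$ has finite order, so it is a Dirichlet character. Now (2), (A1) and (C) give $\Pi\simeq\Pi'\otimes\chi$.

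In the paramodular case $\epsilon=\epsilon'=1$, so $\chi^2=1$. By (2), the forms $f$ and $f'\otimes\chi$ have the same Hecke polynomials at all but finitely many primes. They are proportional by (C). ∎

**Lemma 3.** *Suppose that $R(D)$ is Zariski dense in $H$. Let $P_g\in K[a,b,a',b']$, for $g\in G$, be polynomials of bounded degree whose coefficients are continuous in $g$. Assume that $P_g$ depends only on the coset $Dg$, and that $P_g\neq0$ for $\mu$-almost all $g$. Then the primes with*
$$P_{\mathrm{Frob}_p}(a_p,b_p,a_p',b_p')=0$$
*have density zero.*

*Proof.* For $\gamma\in\mathrm{GSp}_4$ put
$$c(\gamma)=\Bigl(\operatorname{tr}\gamma,\ \frac{\operatorname{tr}\wedge^2\gamma}{\nu(\gamma)}-1\Bigr)\in K^2,$$
so that $c(\rho(\mathrm{Frob}_p))=(a_p,b_p)$. The set
$$X=\bigl\{g\in G: P_g\bigl(c(\rho(g)),c(\rho'(g))\bigr)=0\bigr\}$$
is closed and conjugation invariant. By (B), it suffices to show that $\mu(X)=0$.

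For $g\in G$, define a function on $H$ by
$$w_g(h,h')=P_g\bigl(c(h\rho(g)),\,c(h'\rho'(g))\bigr).$$
For $d\in D$ we have $P_{dg}=P_g$, and therefore
$$dg\in X\iff w_g(R(d))=0. \tag{3}$$
The $w_g$ are polynomials of bounded degree in the entries of $h$ and $h'$. So they all lie in one space $W$ of regular functions on $H$, of finite dimension $n$.

*If $P_g\ne0$, then $w_g\ne0$.* Indeed, $h\rho(g)$ runs over all matrices of similitude $s=\nu(\rho(g))$, and
$$c\bigl(\operatorname{diag}(x,y,s/y,s/x)\bigr)=(\xi+\eta,\ 1+\xi\eta/s),\qquad \xi=x+s/x,\quad\eta=y+s/y.$$
This takes every value in $K^2$, because $K$ is algebraically closed. The same holds independently for $h'\rho'(g)$.

*For every $M\ge n$, there are $d_1,\dots,d_M\in D$ such that no non-zero element of $W$ vanishes at $n$ of the points $R(d_i)$.* To see this, let $e_1,\dots,e_n$ be a basis of $W$, and consider on $H^M$ the function
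$$\Delta(z_1,\dots,z_M)=\prod_{\substack{I\subset\{1,\dots,M\}\\|I|=n}}\det\bigl(e_j(z_i)\bigr)_{i\in I,\ 1\le j\le n}.$$
No factor is identically zero, since the $e_j$ are linearly independent. As $H^M$ is irreducible, $\Delta\neq0$. So $\Delta$ is non-zero at some point of the dense subset $R(D)^M$, and this point has the required property.

By (3) and these two statements, for almost every $g$ fewer than $n$ of the elements $d_1g,\dots,d_Mg$ lie in $X$. The invariance of Haar measure gives
$$M\,\mu(X)=\int_G\sum_{i=1}^M\mathbf 1_X(d_ig)\,d\mu(g)\le n .$$
Since $M$ is arbitrarily large, $\mu(X)=0$. ∎

**Proof of Theorem 1.** Put $s(g)=\nu(\rho(g))$, $s'(g)=\nu(\rho'(g))$ and
$$P_g=P\bigl(s(g),s'(g),a,b,a',b'\bigr).$$
These polynomials have bounded degree, are continuous in $g$, and depend only on $Dg$. We check that $P_g\ne0$ for almost all $g$.

Since Frobenius elements are dense, every point $(s(g),s'(g))$ lies on the plane curve $s^\kappa=(s')^{\kappa'}$. Regard $P$ as a polynomial in $a,b,a',b'$. By hypothesis, no non-unit of $\overline{\mathbf Q}[s^{\pm1},(s')^{\pm1}]$ divides both $s^\kappa-(s')^{\kappa'}$ and all the coefficients of $P$. So these coefficients have only finitely many common zeros on the curve.

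Hence $\{g:P_g=0\}$ lies in finitely many cosets of the kernel of $s:G\to K^\times$. This kernel has infinite index, because the numbers $|s_p|=p^{k_1+k_2-3}$ are distinct. It therefore has measure zero, as required.

The relation holds on a set of positive upper density, so Lemma 3 shows that $R(D)$ is not Zariski dense in $H$. Lemma 2 finishes the proof. ∎

## 4. Complements

### 4.1. The eigenvalues of $T(p^m)$

Let $a_{p^m}$ denote the eigenvalue of $T(p^m)$.

**Corollary 4.** *Let $m,m'\ge1$, and let $Q\in\overline{\mathbf Q}[x,y]$ be non-zero. If $Q(a_{p^m},a'_{p^{m'}})=0$ for a set of primes of positive upper density, then all the conclusions of Theorem 1 hold.*

*Proof.* Andrianov's formula, recalled in [KW, §1], reads
$$\sum_{m\ge0}a_{p^m}t^m=\frac{1-p^{-1}s_pt^2}{1-a_pt+s_p(b_p+1)t^2-a_ps_pt^3+s_p^2t^4}.$$
Thus $a_{p^m}=A_m(a_p,b_p,s_p,p^{-1})$ for a fixed integer polynomial $A_m$ that is monic of degree $m$ in its first variable.

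Enlarge $G$ if necessary so that the $\ell$-adic cyclotomic character $\omega$, normalised by $\omega(\mathrm{Frob}_p)=p$, factors through it. Put
$$P_g=Q\bigl(A_m(a,b,s(g),\omega(g)^{-1}),\ A_{m'}(a',b',s'(g),\omega(g)^{-1})\bigr).$$
As $a$ and $a'$ vary, the two arguments of $Q$ take all values independently. So $P_g\ne0$ for every $g$. Apply Lemma 3 and then Lemma 2. ∎

### 4.2. The intermediate theorems of Kumar and Weiss

We did not need [KW, Theorems 1.5 and 1.6], but they also follow. Let
$$\mathcal G=\mathcal G_{\kappa,\kappa'}=\{(\gamma,\gamma'):\nu(\gamma)^\kappa=\nu(\gamma')^{\kappa'}\},$$
and let $\Gamma\subset\mathcal G$ be the Zariski closure of $R(G)$.

If $\Pi$ is a twist of $\Pi'$, then the relation $b=b'$ holds on $\Gamma$, so $\Gamma\ne\mathcal G$. Suppose from now on that $\Pi$ is not a twist of $\Pi'$. Then $R(D)$ is dense in $H$ by Lemma 2.

*We have $\Gamma=\mathcal G$.* Since $\Gamma$ contains $H$, it is the preimage under $(\nu,\nu)$ of a closed subgroup of $\mathbf G_m^2$. That subgroup is cut out by the characters $s^i(s')^{-j}$ trivial on it. These satisfy $i(k_1+k_2-3)=j(k_1'+k_2'-3)$, so they form a cyclic group. By minimality, $(i,j)=(\kappa,\kappa')$ is a generator.

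*If a regular class function $\phi$ on $\mathcal G$ vanishes identically on no component, then the primes with $\phi(R(\mathrm{Frob}_p))=0$ have density zero.* The zero locus of $\phi$ has dimension at most $\dim\mathcal G-1=\dim H$, so it contains only finitely many cosets of $H$. The functions $w_g(z)=\phi(zR(g))$ on $H$ are therefore non-zero for almost all $g$. They have bounded degree, so the count in Lemma 3 applies to $X=\{g:\phi(R(g))=0\}$.

### 4.3. Property (A3) from the mod $\ell$ theorem

By [W, Theorems 1.1 and 1.2], the image of the residual representation $\bar\rho$ contains a conjugate of $\mathrm{Sp}_4(\mathbf F_\ell)$ for all $\ell$ in a set of density one. Take such an $\ell$, sufficiently large.

The group $\mathrm{Sp}_4(\mathbf F_\ell)$ is perfect, so this conjugate lies in $\bar\rho(D)$. It acts absolutely irreducibly on the symmetric square of its standard representation. Hence $D$ acts irreducibly on $\mathrm{Sym}^2V\simeq\mathfrak{sp}_4$. The Lie algebra of the Zariski closure of $\rho(D)$ is $D$-stable, so it is $\mathfrak{sp}_4$ or $0$.

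In the second case, $\rho(D)$ would be a finite subgroup of $\mathrm{GL}_4(K)$ with the simple group $\mathrm{PSp}_4(\mathbf F_\ell)$ as a subquotient. By Jordan's theorem, a finite subgroup of $\mathrm{GL}_4(K)$ has an abelian normal subgroup of absolutely bounded index. So this case is impossible for large $\ell$, which gives (A3).

## References

[JS] H. Jacquet and J. Shalika, *On Euler products and the classification of automorphic forms II*, Amer. J. Math. **103** (1981).

[Ka] N. Katz, *Exponential Sums and Differential Equations*, Ann. of Math. Studies **124**, Princeton, 1990.

[KKW] A. Kumar, M. Kumari and A. Weiss, *On the Lang–Trotter conjecture for Siegel modular forms*, arXiv:2201.09278.

[KLR] C. Khare, M. Larsen and R. Ramakrishna, *Transcendental $\ell$-adic Galois representations*, Math. Res. Lett. **12** (2005); arXiv:math/0404254.

[KMS] A. Kumar, J. Meher and K. D. Shankhadhar, *Strong multiplicity one for Siegel cusp forms of degree two*, Forum Math. **33** (2021).

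[KW] A. Kumar and A. Weiss, *Distinguishing Siegel modular forms*, arXiv:2506.22264.

[Ra] C. S. Rajan, *On strong multiplicity one for $\ell$-adic representations*, Int. Math. Res. Not. 1998, no. 3.

[Sc] R. Schmidt, *Packet structure and paramodular forms*, Trans. Amer. Math. Soc. **370** (2018), 3085–3112.

[Se] J.-P. Serre, *Quelques applications du théorème de densité de Chebotarev*, Publ. Math. IHÉS **54** (1981).

[W] A. Weiss, *On the images of Galois representations attached to low weight Siegel modular forms*, J. London Math. Soc. (2) **106** (2022); arXiv:1802.08537.

[WWYY] X. Wang, Z. Wei, P. Yan and S. Yi, *Some remarks on strong multiplicity one for paramodular forms*, arXiv:2310.17144.
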